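# Three idempotents: a short proof of Hennig's theorem on simple locally finite Lie algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hennig characterised the simple locally finite Lie algebras that come from simple locally finite associative algebras. That proof rests on Zelmanov's classification of simple Lie algebras with a finite grading. We prove the theorem from textbook results, without that classification and without Jordan algebras. The proof also covers characteristic 7.

## 1. Introduction

Throughout, $F$ is algebraically closed of characteristic $0$ or $p\ge 7$. Associative algebras need not be unital, and we adjoin a unit $1$ when convenient. Involutions are $F$-linear. We write $K(R)$ for the Lie algebra of skew elements of $R$, and $Z(\cdot)$ for the centre.

Following [H], a Lie algebra is *locally nondegenerate* if every $x_0\ne0$ begins an infinite sequence of nonzero elements
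$$x_{k+1}=[x_k,[x_k,s_k]] \tag{1.1}$$
in which the $s_k$ come from a finite set.

**Theorem.** *For a simple, infinite-dimensional, locally finite Lie algebra $L$ over $F$, the following are equivalent.*

1. *$L$ is locally nondegenerate, and $(\operatorname{ad}x)^{p-1}=0$ for some $x\neq0$. (In characteristic $0$: some $x\ne0$ is ad-nilpotent.)*
2. *There is a simple locally finite associative algebra $R$ such that either $L\cong[R,R]/(Z(R)\cap[R,R])$, or $R$ has an involution and $L\cong[K(R),K(R)]$.*

**Previous results.** For $p>7$ and for characteristic $0$, this is Hennig's Theorem 1 in [H]. In characteristic $0$, Bahturin, Baranov and Zalesski [BBZ] had described the simple Lie subalgebras of locally finite associative algebras, and Baranov and Rowley [BR] had characterised them by inner ideals. Those papers use Levi decompositions and the theory of diagonal embeddings.

The only earlier proof I know in positive characteristic is Hennig's. It obtains a grading from an auxiliary Jordan algebra and then applies Zelmanov's classification [Z], which depends on the structure theory of infinite-dimensional Jordan systems. Further arguments treat the Tits–Kantor–Koecher and exceptional cases and prove that $R$ is locally finite.

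**What is new.** We replace [Z], and everything that follows it in Hennig's proof, by three steps.

- The natural modules of finite-dimensional simple sections of $L$ give an associative algebra $R$, generated by a central extension $P$ of $L$ (§3).
- If $P$ respects a $3\times3$ block decomposition of $R$, then $P=[K(R),K(R)]$ and $R$ is locally finite. Both facts come from one relation, $C^4=C$ (§4).
- The spectral idempotents of a single element give such a decomposition (§5).

Section 2 gives direct proofs of the classical preliminaries, and §6 proves the converse. No result of [H] is used. The case $p=7$ needs no extra work.

### Tools

We use the theorems of Engel and Wedderburn, Jacobson's density theorem, Borel's fixed point theorem, and the following standard facts.

**(A) Reductive groups.** A *Chevalley algebra* $\mathfrak s$ is the Lie algebra of a simply connected simple algebraic group. It is $\mathfrak{sl}(W)$, $\mathfrak{so}(W)$ or $\mathfrak{sp}(W)$, or has dimension at most $248$. It is perfect, and $\mathfrak s/Z(\mathfrak s)$ is simple. Let $G$ be connected and reductive, with maximal torus $T$ and Lie algebra $\mathfrak g$. Then $[\mathfrak g,\mathfrak g]$ is a sum of ideals, each an image of a Chevalley algebra whose root vectors map to the corresponding root vectors of $T$. See [Sp, Chapters 8–10] and [PS, §3.1].

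**(B) Gradings.** Suppose a Lie algebra is graded by an abelian group, and $N$ is the sum of the components of nonzero degree. Then $N+[N,N]$ is an ideal, since both $N$ and the zero component normalise it.

**(C) Spectral idempotents.** Let $t$ be a skew algebraic element of an associative algebra with involution. Let $\Lambda=-\Lambda$ be the set of roots of its minimal polynomial, with spectral idempotents $\varepsilon_\lambda\in F[t]$. For each pair $\pm\lambda\ne0$ in $\Lambda$, put
$$u_\lambda=\varepsilon_\lambda-\varepsilon_{-\lambda},\qquad \pi_\lambda=u_\lambda^2 .$$
Then $u_\lambda$ is an odd polynomial in $t$, $u_\lambda^3=u_\lambda$, and $t-\sum\lambda u_\lambda$ is nilpotent. The $\pi_\lambda$ are nonzero orthogonal symmetric idempotents.

Whenever $u^3=u$, the map $\operatorname{ad}u$ is diagonalisable with eigenvalues among $0,\pm1,\pm2$. Conjugation by $1-2u^2$ acts as $(-1)^i$ on its $i$-eigenspace.

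In §§2–5 we assume condition 1 and prove condition 2.

## 2. An $\mathfrak{sl}_2$-triple

In this section $X=\operatorname{ad}x$, $A=\operatorname{ad}a$, and so on. Lemma 1 is Kostrikin's descent [K]. Lemma 2 combines Benkart's use of inner ideals [B] with the Jacobson–Morozov argument.

**Lemma 1.** *Some $x\ne0$ satisfies $X^3=0$.*

*Proof.* Choose $x\ne0$ with $X^n=0$ and $n$ least possible. Then $n!\neq0$ in $F$. Suppose $n\ge4$. Take $b$ with $c=X^{n-1}b\ne0$, and put $d=X^{n-2}b$ and $\mu=(n-1)/2$. We have $[X,D]=C$ and $[X,C]=0$.

Expanding $X^n[b,X^{n-4}v]=0$ by Leibniz's rule gives, for a scalar $\nu$,
$$CX^{n-3}+\mu DX^{n-2}+\nu\operatorname{ad}(X^{n-3}b)X^{n-1}=0. \tag{2.1}$$
Multiplying on the right by $X$ and by $X^2$ gives
$$CX^{n-2}+\mu DX^{n-1}=0,\qquad CX^{n-1}=0. \tag{2.2}$$
The first of these, applied to $b$, says that $(1-\mu)[c,d]=0$. So $[C,D]=0$. Its commutator with $D$ is therefore
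$$(n-2)C^2X^{n-3}+(n-1)\mu DCX^{n-2}=0.$$
Multiplying (2.1) on the right by $C$ gives $C^2X^{n-3}+\mu DCX^{n-2}=0$. Hence $C^2X^{n-3}=0$. Taking $n-3$ more commutators with $D$ yields $C^{n-1}=0$, contrary to the choice of $n$. ∎

**Lemma 2.** *There are a $\mathbb Z$-grading $L=\bigoplus_{i=-2}^2L_i$ and nonzero elements $e\in L_2$, $f\in L_{-2}$ such that $h=[e,f]$ acts as $i$ on $L_i$.*

*Proof.* Let $X^3=0$ and $y=X^2s$. Expanding $\operatorname{ad}(X^3s)=0$ gives $X^2SX=XSX^2$, and so $X^2SX^2=0$. Since $Y=X^2S-2XSX+SX^2$, it follows that
$$Y^2=X^2S^2X^2,\qquad X^2Y=0,\qquad Y^3=0 .$$

Start a nonvanishing sequence (1.1) at the element of Lemma 1. This element and the $s_k$ lie in a finite-dimensional subalgebra $M$. By the identities above, $X_k^3=0$ for all $k$, and the spaces $X_k^2M$ decrease. Choose $k$ with $X_k^2M=X_{k+1}^2M$ and put $e=x_{k+1}$. Then $e\in E^2M$, say $E^2a=-2e$. Thus $h=[e,a]$ satisfies $[h,e]=2e$, and
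$$EH=(H-2)E,\qquad [E^{j+1},A]=(j+1)(H-j)E^j .$$

Put $U_j=\ker E\cap E^jL$, so that $U_3=0$. These relations give $(H-j)U_j\subseteq U_{j+1}$ for $j=0,1,2$. Since $E^2L=U_2$ and $E(\ker E^2)=U_1$, we obtain
$$(H+2)L\subseteq\ker E^2,\qquad H(H+1)\ker E^2\subseteq\ker E,\qquad H(H-1)(H-2)\ker E=0.$$
Hence $H^2(H^2-1)(H^2-4)=0$.

The generalised eigenspaces $L_i$ of $H$ form a $\mathbb Z$-grading, because $\pm3$ and $\pm4$ are not eigenvalues. For $i\ne0$, $H$ acts as $i$ on $L_i$. By (B) and simplicity, $L_0=\sum_{i\neq0}[L_i,L_{-i}]$, so $H$ kills $L_0$. Take $f$ to be the component of $a$ in $L_{-2}$. ∎

## 3. The associative algebra

The following lemma is known. Compare the result of Premet quoted in [H, §4].

**Lemma 3.** *Let $S$ be a finite-dimensional simple Lie algebra, generated by ad-nilpotent elements $x$ for which $\exp(\tau\operatorname{ad}x)$ is defined and is an automorphism for all $\tau\in F$. Then $S\cong\mathfrak s/Z(\mathfrak s)$ for a Chevalley algebra $\mathfrak s$. Given a $\mathbb Z$-grading of $S$, we may take the root vectors to be homogeneous, with degree a linear function of the root.*

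*Proof.* Let $G=\operatorname{Aut}(S)^\circ$ and $\mathfrak g=\operatorname{Lie}G$. Differentiating the exponentials gives $\operatorname{ad}S\subseteq\mathfrak g\subseteq\operatorname{Der}S$. Every $G$-stable subspace of $S$ is therefore an ideal. So $G$ acts faithfully and irreducibly, and is reductive.

The grading defines a cocharacter of $G$. Choose a maximal torus containing its image, and apply (A). The simple ideal $\operatorname{ad}S$ lies in $[\mathfrak g,\mathfrak g]$, so it fails to commute with one of the summands in (A). It is then a noncentral ideal of that summand, and hence equals it. ∎

We now use a local system with simple quotients, in the spirit of [BS] and [BBZ]. Let $\mathcal M$ be the set of subalgebras of $L$ generated by $e$, $f$ and finitely many other homogeneous elements of nonzero degree. It is directed, and its union is $L$ by (B).

Each $M\in\mathcal M$ is finite-dimensional, perfect, and generated as an ideal by $h$. Choose a simple quotient $S_M$ of $M$. The image of $h$ in $S_M$ is nonzero, and $S_M$ inherits the grading.

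Let $x$ be homogeneous of nonzero degree. For degree reasons, $(\operatorname{ad}x)^5=0$, and $[(\operatorname{ad}x)^ia,(\operatorname{ad}x)^jb]=0$ whenever $i+j\ge7$. Since $6!\ne0$ in $F$, Leibniz's rule shows that $\exp(\tau\operatorname{ad}x)$ is an automorphism. By Lemma 3,
$$S_M=\mathfrak s_M/Z(\mathfrak s_M),$$
where $\mathfrak s_M$ is a graded Chevalley algebra whose centre has degree $0$.

For $x\in M\cap L_i$ with $i\ne0$, let $x_M\in\mathfrak s_M$ be the unique lift of degree $i$ of the image of $x$ in $S_M$. Put $h_M=[e_M,f_M]$. Then $[h_M,x_M]=ix_M$.

**Lemma 4.** *For every $n$, we have $\dim S_M\ge n$ for all sufficiently large $M$.*

*Proof.* Let $\gamma$ be an endomorphism of the $L$-module $L$. The elements $2^k\gamma^ke=(\operatorname{ad}\gamma h)^ke$ span a finite-dimensional space. So $\gamma$ has an eigenvector, and by simplicity it is a scalar.

Let $w_1,\dots,w_n\in L$ be linearly independent. By the density theorem there are polynomials $\phi_i$ in inner derivations with $\phi_iw_j=\delta_{ij}h$. Once $M$ contains all the elements involved, the $w_j$ remain independent in $S_M$. ∎

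Keeping only large $M$, we may assume that $\dim S_M>248$. Then $\mathfrak s_M$ is $\mathfrak{sl}(W_M)$, $\mathfrak{so}(W_M)$ or $\mathfrak{sp}(W_M)$.

**Lemma 5.** *For each $M$, one of the following holds on $W_M$.*

- *(a) All elements of $\mathfrak s_M$ of degree $2$ or $-2$ have square zero, and $h_M=\operatorname{diag}(I_m,0,-I_m)$ for some $m$.*
- *(b) $h_M=\operatorname{diag}(2,0,\dots,0,-2)$.*

*Proof.* Extend the degree linearly from roots to weights. This grades the module $W_M$, with a weight basis of rational degrees $r_1\ge\dots\ge r_n$.

Suppose $r_1-r_n<4$. Then elements of degree $\pm2$ have square zero. Dropping subscripts, the $\mathfrak{sl}_2$-relations become $efe=e$ and $fef=f$. So $ef$ and $fe$ are orthogonal idempotents of equal rank, which gives (a).

Suppose $r_1-r_n\ge4$. In $\mathfrak{sl}$ and $\mathfrak{sp}$ the degree $r_1-r_n$ occurs, so $\mathfrak s_M$ is orthogonal. There $r_{n+1-j}=-r_j$, and the degree $r_1+r_2$ occurs. Hence $r_1\ge2$, $r_2\ge0$ and $r_1+r_2\le2$, so the degrees are $2,0,\dots,0,-2$. The diagonal matrix with these entries lies in $\mathfrak{so}(W_M)$ and has the same adjoint action as $h_M$. This gives (b). ∎

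We assemble these modules by an ultraproduct, as is customary for simple locally finite groups. Put $V_M=W_M\oplus W_M^*$ in the special linear case and $V_M=W_M$ otherwise. The natural bilinear form on $V_M$ defines an involution of $\operatorname{End}V_M$ for which $\mathfrak s_M$ consists of skew elements.

Fix an ultrafilter $\mathcal U$ on $\mathcal M$ containing every set $\{M:M\supseteq M_0\}$. The words "almost all" refer to $\mathcal U$. The ultraproduct $\prod_{\mathcal U}\operatorname{End}V_M$ is an $F$-algebra with involution. Let $\hat L$ be its Lie subalgebra generated by the elements $\hat x=(x_M)$, for $x\in L_i$ and $i\ne0$. Put $\hat h=[\hat e,\hat f]$.

Since $L$ is simple and $h$ survives in every $S_M$, $L$ embeds in $\prod_{\mathcal U}S_M$. The map $\prod_{\mathcal U}\mathfrak s_M\to\prod_{\mathcal U}S_M$ has central kernel and sends $\hat L$ onto $L$. Also $[\hat h,\hat x]=i\hat x$. So $\hat L$ is a perfect central extension of $L$, on which $\operatorname{ad}\hat h$ is diagonalisable. Such an extension is locally finite, and all its proper ideals are central.

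The associative algebra generated by $\hat L$ is generated as an ideal by $\hat h$. By Zorn's lemma it has a maximal $*$-stable ideal. Let $R$ be the quotient, and let $P\subseteq K(R)$ be the image of $\hat L$. Then:

> $R$ has no proper nonzero $*$-stable ideal and is generated by $P$. The Lie algebra $P$ is perfect and locally finite, its proper ideals are central, and $P/Z(P)\cong L$.

## 4. Three idempotents suffice

The block calculations below are in the tradition of Herstein [He]. See [AAJZ] for a related use of idempotents.

Write $\kappa a=a-a^*$. Call a symmetric idempotent $\pi\in R+F1$ *admissible* if conjugation by $1-2\pi$ preserves $P$. By (C), $u^2$ is admissible whenever $u\in P$ and $u^3=u$.

**Lemma 6.** *Let $\pi$ be admissible, with $\pi R\neq0$ and $(1-\pi)R\ne0$. Put $B=\pi P(1-\pi)$. Then $P=\kappa B+[\kappa B,\kappa B]$.*

*Proof.* The space $\kappa B$ is the $(-1)$-eigenspace of the conjugation on $P$, so the right side is an ideal by (B). If it is proper, it is central in $P$, hence in $R$, and so it commutes with $\pi$. This forces $B=0$. Then $\pi$ commutes with $P$, and $\pi R$ is a proper nonzero $*$-stable ideal, a contradiction. ∎

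**Proposition 7.** *If $R$ contains three nonzero orthogonal admissible idempotents, then $R$ is locally finite and $P=[K(R),K(R)]$.*

*Proof.* Call two of them $\pi_1,\pi_2$, and replace the third by $\pi_3=1-\pi_1-\pi_2$. This is admissible because $1-2\pi_3=-(1-2\pi_1)(1-2\pi_2)$. Lemma 6 applies to each $\pi_i$.

For $i\ne j$ put $P_{ij}=\pi_iP\pi_j$, so that $P_{ij}^*=P_{ji}$. The space $\kappa P_{ij}$ is the part of $P$ negated by both the $i$th and the $j$th conjugation.

Let $\{i,j,k\}=\{1,2,3\}$. For $a\in P_{ik}$ and $b\in P_{kj}$ we have $ab=\pi_i[\kappa a,\kappa b]\pi_j$. Hence
$$P_{ik}P_{kj}\subseteq P_{ij}. \tag{4.1}$$
Lemma 6 for $\pi_k$ says that $P=N+[N,N]$, where $N=\kappa P_{ik}+\kappa P_{kj}$. Taking the $(i,j)$ block shows that (4.1) is an equality.

Put $C=P_{12}+P_{23}+P_{31}$. Then $C^2=C^*$, and therefore
$$C^4=(C^*)^2=(C^2)^*=C .$$
So $C+C^2+C^3$ is an associative algebra. It contains $\kappa C$, which generates $P$, so it equals $R$. Since $C^3=CC^*=C^*C$, we get
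$$\pi_iR\pi_j=P_{ij},\qquad \pi_iR\pi_i=P_{ij}P_{ji}\qquad(i\ne j). \tag{4.2}$$

*Local finiteness.* It suffices to consider finitely many generators $a\in P_{12}\cup P_{23}\cup P_{31}$. The elements $\kappa a$ generate a finite-dimensional Lie algebra $P'$, stable under the three conjugations. Form $C'$ from $P'$ as we formed $C$ from $P$. The inclusion (4.1) holds for $P'$, so $C'^4\subseteq C'$. Our generators therefore lie in the finite-dimensional algebra $C'+C'^2+C'^3$.

*The commutator.* Put $K=K(R)$ and $K_i=\kappa(\pi_iR\pi_i)$. By (4.2), $\kappa C$ is the whole off-diagonal part of $K$. Each $K_i$ normalises it, and hence normalises $P$. Thus $P$ is an ideal of $K=P+K_1+K_2+K_3$.

For $a\in P_{ij}$ and $b\in P_{ji}$ we have
$$\kappa(ab)-\kappa(ba)=[\kappa a,\kappa b]\in P.$$
By (4.2), this gives $K_i\subseteq P+K_j$. So $K=P+K_1=P+K_2$. Since $[K_1,K_2]=0$, it follows that $[K,K]\subseteq P$. Equality holds because $P$ is perfect. ∎

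## 5. Three idempotents exist

Call $t\in P$ *rich* if its image in $L$ lies in some $M\in\mathcal M$ and $\operatorname{ad}t$ has more than $25$ eigenvalues on $S_M$.

Suppose a rich $t$ is algebraic in $R$, and use the notation of (C). The eigenvalues of $\operatorname{ad}t$ on any subquotient of $R$ lie in $\Lambda-\Lambda$. So $|\Lambda|\ge6$, and there are at least three idempotents $\pi_\lambda$. The hypothesis of Proposition 7 therefore follows from the next result.

**Proposition 8.** *Some rich $t\in P$ is algebraic and has all its $\pi_\lambda$ admissible.*

*Proof.* We distinguish two cases according to the rank of $h_M$ on $V_M$.

**Case 1: for every $c$, the rank exceeds $c$ for almost all $M$.** Then Lemma 5(a) holds for almost all $M$, and we can fix one such $M$ with $m\ge52$.

The components of degree $\pm2$ in $\mathfrak s_M$ are the two corner $m\times m$ blocks. In suitable bases these blocks are arbitrary, skew-symmetric or symmetric, for $\mathfrak{sl}$, $\mathfrak{so}$ or $\mathfrak{sp}$ respectively. Using direct sums of $2\times2$ matrices, choose $x\in M\cap L_2$ and $y\in M\cap L_{-2}$ so that $x_My_M$ is diagonal, with at least $26$ distinct entries in its first block. Differences of these entries are eigenvalues of $\operatorname{ad}[x,y]$ on $S_M$.

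Write $x,y$ also for the images of $\hat x,\hat y$ in $P$. Then $t=[x,y]$ is rich, and $x^2=y^2=0$ in $R$. Consequently
$$(\operatorname{ad}t)^kx=2^k(xy)^kx,\qquad t^{2k+1}=[(xy)^{2k}x,\;y].$$
All odd powers of $t$ thus lie in the finite-dimensional Lie algebra generated by $x$ and $y$. So $t$ is algebraic and each $u_\lambda$ lies in $P$. Hence each $\pi_\lambda=u_\lambda^2$ is admissible.

**Case 2: for some $c$, the rank is at most $c$ for almost all $M$.** We first find a rich element that annihilates $\hat h$.

Take a simple algebra $Q\cong\mathfrak{sl}_q$ with $q>c+25$. By Lemma 4 we can fix $M$ with $\ker h_M$ so large that the centraliser of $h$ in $S_M$ contains a copy of $Q$.

Consider finite-dimensional subalgebras $N\subseteq\hat L$ that commute with $\hat h$, map into $M$, and have image $Q$ in $S_M$. They exist: since $\operatorname{ad}\hat h$ is diagonalisable, a basis of $Q$ lifts to the centraliser of $\hat h$, and the lifts generate such a subalgebra. Choose $N$ of least dimension.

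Choose representatives in the ultraproduct for a basis of $N$. For almost all $M'$, their components satisfy the multiplication table of $N$ and commute with $h_{M'}$. They therefore define an action of $N$ on $h_{M'}V_{M'}$, a space of dimension at most $c$. The kernel is an ideal of codimension at most $c^2<\dim Q$, so it maps onto $Q$. By minimality it equals $N$. Hence $N\hat h=\hat hN=0$ as associative products.

Pick an element of $N$ whose image in $Q$ is diagonal with distinct entries, and let $t$ be its image in $P$. Then $t$ is rich. By Lemma 5, the image $u\in P$ of either $\hat h$ or $\hat h/2$ satisfies $u^3=u$. So $\pi=u^2$ is a nonzero admissible idempotent with $t\pi=\pi t=0$. Lemma 6 gives
$$P=\kappa B+[\kappa B,\kappa B],\qquad B=\pi P(1-\pi). \tag{5.1}$$

For $b\in B$ we have $[\kappa b,t]=\kappa(bt)$. Hence $Bt\subseteq B$, and $bF[t]$ is finite-dimensional because $P$ is locally finite. Since $t=(1-\pi)t(1-\pi)$, equation (5.1) expresses $t$ as a finite sum $\sum a_j^*b_j$ with $a_j,b_j\in B$. So $tF[t]\subseteq\sum a_j^*b_jF[t]$ is finite-dimensional, and $t$ is algebraic.

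Finally, $\pi_\lambda$ is a polynomial in $t$ without constant term. Conjugation by $1-2\pi_\lambda$ therefore sends $\kappa b$ to $\kappa(b-2b\pi_\lambda)\in\kappa B$. By (5.1) it preserves $P$. ∎

**Proof of 1 ⇒ 2.** By Propositions 7 and 8, $R$ is locally finite and $P=[K(R),K(R)]$. Since $P$ generates $R$, we have $L\cong P/(P\cap Z(R))$.

If $R$ is simple, its centre is either zero or a field algebraic over $F$, hence equal to $F$. It contains no nonzero skew element, so $L\cong[K(R),K(R)]$.

Otherwise $R=I\oplus I^*$ for every proper nonzero ideal $I$, and such an $I$ is a simple algebra. The map $\kappa:I\to K(R)$ is a Lie isomorphism, so $L\cong[I,I]/(Z(I)\cap[I,I])$. ∎

## 6. The converse

Assume condition 2. Let $A=R\oplus R^{\mathrm{op}}$, with the exchange involution, in the first case, and let $A=R$ in the second. Then $A$ is locally finite and has no proper nonzero $*$-stable ideal. Moreover $L=P/Z$, where now $P=[K(A),K(A)]$ and $Z\subseteq Z(A)$. In particular $K(A)$ acts on $L$ by derivations.

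Some $t\in P$ acts non-nilpotently on $L$. Otherwise every finite-dimensional subalgebra of $L$ is nilpotent, by Engel's theorem. But if $[a,b]\ne0$, then by simplicity $a$ lies in the ideal generated by $[a,b]$ in some finite-dimensional subalgebra. Then $a$ lies in every term of the lower central series of that subalgebra, a contradiction.

**An ad-nilpotent element.** By (C), some $u_\lambda$ attached to $t$ acts nontrivially on $L$. Its eigenspaces form a nontrivial $\mathbb Z$-grading with degrees between $-2$ and $2$. A nonzero homogeneous $x$ whose degree has the largest absolute value satisfies $(\operatorname{ad}x)^3=0$.

**Local nondegeneracy.** First let $S=\mathfrak s/Z(\mathfrak s)$ for a Chevalley algebra $\mathfrak s$. We claim that $(\operatorname{ad}z)^2\ne0$ for every nonzero $z\in S$. The solutions of $(\operatorname{ad}z)^2=0$ form a closed cone stable under the maximal torus. If this cone is nonzero, it contains a weight vector, by Borel's fixed point theorem. But a root vector lies in an $\mathfrak{sl}_2$-triple, and a nonzero vector of weight zero acts diagonally and nontrivially. Neither is a solution, which proves the claim.

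Now let $x\in P\setminus Z$, and choose $y\in P$ with $[x,y]\ne0$. The skew element $[x,y]$ generates $A$ as an ideal. Choose a finite-dimensional $*$-stable subalgebra $B$ such that $x,y\in N=[K(B),K(B)]$ and $t$ lies in the ideal of $B$ generated by $[x,y]$.

Since $t$ is not nilpotent, $[x,y]$ is not in the radical of $B$. By Wedderburn's theorem it survives in a quotient, with involution, of the form $M_n(F)$ or $M_n(F)\oplus M_n(F)^{\mathrm{op}}$. So $N$ maps onto $\mathfrak{so}_n$, $\mathfrak{sp}_n$ or $\mathfrak{sl}_n$, and the image of $x$ is noncentral. In the case of $\mathfrak{so}_4=\mathfrak{sl}_2\oplus\mathfrak{sl}_2$, pass to a summand in which $x$ survives. Thus $N$ maps onto an algebra $S$ as in the claim, and $x$ has nonzero image.

Starting from $x_0=x$, the claim lets us choose each $s_k$ from a fixed basis of $N$ so that every term of (1.1) has nonzero image in $S$. These terms are noncentral in $N$, and hence nonzero in $L$. So $L$ is locally nondegenerate, and the Theorem is proved. ∎
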